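# Oscillating states outnumber the current branches in networks of nonlinear circuit elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the series circuit of $N$ identical tunnel diodes in which Heinrich, Dahms, Flunkert, Teitsworth and Schöll found degenerate zero-eigenvalue and Hopf bifurcations and multistable current branches. For all parameters we locate these branches in closed form and show that at most $2^N+2N$ stable fixed points coexist. We then prove that, for weakly nonlinear elements, fixed points make up an exponentially small fraction of the attractors. With the diodes and the load resistor fixed and $N$ large, at least $3.9^N$ stable periodic orbits coexist at every bias between the two symmetry-breaking transitions. In a central bias interval of width proportional to $N$ there are at least $(1-o(1))\,7^N/5$. On these orbits each diode stays near a low voltage, stays near a high voltage, or oscillates in one of five phases. Stable three-phase states occur for every $N\ge3$. The Floquet exponents that decide stability are computed explicitly.

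## 1. Introduction

Series arrays of elements with negative differential conductance (NDC) tend to divide an applied voltage unevenly. In semiconductor superlattices this produces field domains and a saw-tooth current-voltage characteristic [1]. Tunnel diodes show similar effects, and they also realize the FitzHugh–Nagumo neuron model [2].

Heinrich *et al.* [3] modelled $N$ tunnel diodes in series with a resistor, using three variables per diode. They showed that the symmetric state loses stability through $N-1$ zero eigenvalues together with $N-1$ Hopf pairs. They related the resulting current branches to the theory of $S_N$-symmetric bifurcations [4] and observed them experimentally. The stability of the asymmetric branches was found numerically for small $N$, and the limit cycles were resolved for $N\le2$. Xu and Teitsworth [5] studied current branches in an array without inductances. Recently Waldmann *et al.* [6] treated resonant tunnelling diodes with one common inductor, continuing limit cycles numerically for two diodes and fixed points for three. These works leave open which oscillations are stable in a long array, and how many there are.

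Here we prove that the circuit of [3] can have exponentially more stable oscillations than stable fixed points. The oscillations are cluster states, a familiar type of solution under global coupling. That permutation symmetry multiplies attractors is known from Josephson arrays [7], and multiphase oscillations have been reported for oscillators sharing a resistor [8]. That higher harmonics select the number of clusters is known from phase models [9, 10], including reductions near a Hopf point [11] and for van der Pol oscillators [12]. Three- and five-cluster states were measured in electrochemical oscillators [11].

Those phase reductions assume weak coupling and do not apply here. A fixed resistor couples a long array so strongly that the total voltage becomes constrained. We therefore work with the full circuit equations.

Section 2 introduces the model and Sec. 3 describes one diode. Section 4 treats short arrays. Section 5 contains the results for arbitrary $N$, including the main one, Theorem 3, and Sec. 6 concludes. The proofs are in the appendix.

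## 2. The circuit model

The dimensionless equations of [3] are

$$\epsilon\dot x_i=x_i-\tfrac13x_i^3-y_i,\qquad \dot y_i=x_i+z_i,\qquad \gamma\dot z_i=a-\sum_{n=1}^Nz_n-d\,y_i. \tag{1}$$

Here $-x_i$ is the intrinsic diode voltage, $y_i$ the inductor current and $z_i$ the voltage across the $i$th element. The parameter $a$ is the bias, $d>0$ is the load resistance, and $\epsilon,\gamma>0$ are time scales. The total current is $I=(a-\sum z_n)/d$. The symmetry-breaking transitions lie at $a=\pm(N-2d/3)$ and have Hopf frequency $\omega=(1/\epsilon+d/\gamma)^{1/2}$ [3].

We call a fixed point *stable* if all its eigenvalues have negative real part. A periodic orbit is *stable* if all its Floquet exponents do, apart from the simple trivial one.

### 2.1. Rescaling the model

Put $u_i=-x_i$, $g(u)=u^3/3-u$, and

$$\theta=\frac{d\epsilon}{d\epsilon+\gamma},\quad \mu=1-\theta,\quad \delta=\frac1{\epsilon\omega},\quad r=\frac{\gamma\omega}N,\quad b=\frac aN,\quad \eta_i=\delta y_i .$$

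The capacitance ratio $\theta\in(0,1)$ and the strength $\delta$ of the nonlinearity are properties of one element. They depend neither on the resistor nor on $N$.

We measure time in units of $1/\omega$, write $D$ for the time derivative, and denote averages over the diodes by a bar. Then (1) becomes

$$Du_i=\eta_i-\delta g(u_i),\qquad D\eta_i=\mu(z_i-u_i),\qquad Dz_i=\frac\theta\mu(\delta I-\eta_i), \tag{2}$$

$$E:=\bar z+\frac\theta\mu\,r\delta I=b. \tag{3}$$

Lengthening the array with fixed components sends $r$ to zero. At $r=0$ we have $\bar z=b$ and $\delta I=\bar\eta$.

### 2.2. Elimination of the reactive variables

Eliminating $\eta_i$ and $z_i$ from (2) gives the equivalent equation

$$D(D^2+1)u_i+\delta(D^2+\theta)g(u_i)=\delta\theta I. \tag{4}$$

Since $\mu E=(D^2+\mu)\bar u+\delta D\bar g+\theta r\delta I$, the average of (4) implies

$$\mu D(D^2+1)E=\delta\theta\,[\Delta(D)I-\mu\bar g],\qquad \Delta(s)=s^2+\mu+rs(s^2+1). \tag{5}$$

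For the Fourier series used below we set $J=\theta(D^2+\theta)^{-1}I$. Equation (4) and the vanishing of (5) then read

$$Y(D)u_i+\delta g(u_i)=\delta J,\qquad J=\chi(D)\bar g, \tag{6}$$

where

$$Y(s)=\frac{s(s^2+1)}{s^2+\theta},\qquad \chi(s)=\frac{\theta\mu}{(s^2+\theta)\Delta(s)}.$$

Note that $Y$ is odd, $Y'(0)=1/\theta$ and $Y'(\pm i)=2/\mu$.

## 3. A single tunnel diode

Consider one element at a prescribed constant current $I$. A fixed point with $g(u)=I$ and differential conductance $G=g'(u)=u^2-1$ has the characteristic polynomial

$$P(s)=s(s^2+1)+\delta G(s^2+\theta). \tag{7}$$

By the Routh–Hurwitz criterion all three roots lie in the left half-plane if $G>0$. Replacing $s$ by $-s$ shows that they all lie in the right half-plane if $G<0$. At $G=0$ they are $0,\pm i$. The coincidence of the two bifurcations in [3] is thus already present in one element.

For $|I|<2/3$ there are three fixed points $u_-<-1<u_m<1<u_+$. For orientation, insert $u=m+2A\cos t$ into (6). At leading order in $\delta$, an oscillation must satisfy

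$$A^2=1-m^2,\qquad I=m-\tfrac53m^3 .$$

This family joins the two degenerate points $m=\pm1$. At $I=0$ it contains $u=2\cos t$, which coexists with the stable fixed points $u=\pm\sqrt3$. These three states are the building blocks of our orbits.

A *$p$-phase state* of the array is a periodic orbit on which:

- fractions $n_+$ and $n_-$ of the diodes stay near $+\sqrt3$ and $-\sqrt3$;
- the remaining fraction $f>0$ forms $p$ clusters near $2\cos(\Omega t+2\pi l/p)$, $l=0,\dots,p-1$, with $\Omega\approx1$.

## 4. A few tunnel diodes in series

**Theorem 1.** *Let $N=N_++N_-+3k$ with $k\ge1$ and $N_\pm\ge0$, and fix $\theta\in(0,1)$ and $r>0$. For all sufficiently small $\delta>0$ there is an open interval of biases, at $a=\sqrt3(N_+-N_-)+O(\delta)$, in which the circuit has at least*

$$\frac{N!}{3\,N_+!\,N_-!\,(k!)^3}$$

*stable three-phase states.*

The first harmonics of the three clusters cancel in the load. Their third harmonics add, and the resulting current holds each cluster together. The Floquet exponent for splitting a cluster is

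$$\lambda_\perp=-\frac{f\theta\mu^2\,r}{2[(8+\theta)^2+576r^2]}\,\delta^2+O(\delta^3). \tag{8}$$

The coefficient in (8) vanishes at $r=0$. Theorem 1 therefore says nothing about a long array with fixed components, for which we use a different state.

## 5. Arbitrary number of tunnel diodes in series

### 5.1. Stationary branches

**Theorem 2.** *Let $N\ge2$ and $\epsilon,\gamma,d>0$.*

*(a) Choose any $q$ of the diodes. A fixed point with $u>1$ on these diodes and $u<-1$ on the others exists if and only if*

$$3q-2N-\tfrac23d<a<3q-N+\tfrac23d, \tag{9}$$

*where the lower bound is omitted for $q=0$ and the upper bound for $q=N$. This fixed point is unique and stable.*

*(b) Any other stable fixed point has exactly one diode with $|u|\le1$ and all other diodes at a common voltage. There are at most $2N$ such points at a given bias, and none if $|a|\le N-2-2d/3$.*

Hence at most $2^N+2N$ stable fixed points coexist. The secondary branches of [3], which carry three different voltages, are never stable.

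### 5.2. Oscillating branches

**Theorem 3.** *For every $\theta\in(0,1)$ there is $\delta_0>0$, locally uniform in $\theta$, with the following property. Fix any $\epsilon,\gamma,d>0$ with this value of $\theta$ and with $\delta<\delta_0$. Then there are $N_0$ and $b_0>0$ such that, for all $N\ge N_0$, system (1) has*

*(a) at least $3.9^N$ stable periodic orbits at every bias $|a|\le N$;*

*(b) at least $\tfrac15\big(1-14e^{-2b_0^2N}\big)\,7^N$ stable periodic orbits at every bias $|a|\le b_0N$.*

*These orbits are five-phase states. Their nontrivial Floquet exponents are bounded away from the imaginary axis uniformly in $N$.*

The range in (a) contains the whole interval between the symmetry-breaking transitions. Part (b) says that almost every assignment of the diodes to seven states (low, high, or one of five phases) is realized by an attractor.

The proof starts from $r=0$ and five equal clusters. First-order perturbation theory shows that all exponents have negative real part of order $\delta$, with three kinds of exception:

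- the trivial exponent;
- an exponent $\lambda_\perp$ for splitting an oscillating cluster;
- a complex pair $\lambda_\parallel$ for distorting the pentagon of phases.

To state the last two, define the positive numbers

$$\kappa_j=\frac{j^2-\theta}{j(j^2-1)}\quad(j\ge2),\qquad \chi_3=\frac{\theta\mu}{72+\theta\mu},\qquad \chi_5=\frac{\theta\mu}{600+\theta\mu}.$$

We find

$$\lambda_\perp=-\frac5{18}\mu f\chi_5\kappa_3^2\kappa_5\Big[\frac{10}3\kappa_3+\big(2-(2-f)\chi_5\big)\kappa_5\Big]\delta^5+O(\delta^6), \tag{10}$$

$$\lambda_\parallel=\frac{\mu f\chi_3\kappa_3}4\Big[\pm i\delta^2-\kappa_3\Big(\frac43-\Big(2-\frac{5f}4\Big)\chi_3\Big)\delta^3\Big]+O(\delta^4). \tag{11}$$

Since $\chi_5<\chi_3\le1/289$, both real parts are negative for every $\theta$ and $f$ once $\delta$ is small. The third harmonic keeps the five clusters evenly spaced, and the fifth holds each of them together.

In this limit the total current has zero mean, amplitude $O(\delta)$ and frequency $5\Omega$, although individual diodes swing between approximately $-2$ and $2$. These states are therefore much more visible in the diode voltages than at the terminals.

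## 6. Conclusions

For the circuit of [3] we have located the stationary current branches for all $N$ and bounded the number of stable fixed points by $2^N+2N$. For an open set of element parameters and any load resistance, long arrays have exponentially more stable oscillations throughout the symmetry-broken range, and at least $(1-o(1))7^N/5$ near its centre. The orbits are hyperbolic, so for each $N$ they survive sufficiently small mismatch between the diodes.

The constants $\delta_0$, $N_0$ and $b_0$ are not estimated. The experiment of [3] has $\theta\approx0.32$ and $\delta\approx0.19$, and we do not claim that this lies below $\delta_0$. The attraction (10) is weak, so three-phase states in short arrays are the more promising target for measurements. Our counts of periodic orbits are lower bounds, and we do not know whether the base 7 is optimal.

## Appendix A. Analytic study of the branches

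### A.1. Proof of Theorem 2

At a fixed point $z_i=u_i$, $g(u_i)=I$ and $a=dI+\sum u_i$. Write $G_i=g'(u_i)$.

(a) As $I$ runs from $-2/3$ to $2/3$, $u_-$ increases from $-2$ to $-1$ and $u_+$ from $1$ to $2$. So $a=dI+(N-q)u_-+qu_+$ increases through the interval (9). For $q=0$ the branch continues to $I=-\infty$, and for $q=N$ to $I=+\infty$.

Solutions of the linearized equations satisfy

$$\frac12D\sum_i\Big(|u_i|^2+\frac1\mu|\eta_i|^2+\frac\mu\theta|z_i|^2\Big)=-\delta\sum_iG_i|u_i|^2-\delta d|I|^2, \tag{A.1}$$

where $u_i,\eta_i,z_i,I$ now denote perturbations. If all $G_i>0$, an eigenvector with $\operatorname{Re}\lambda\ge0$ must have all $u_i=0$. Then $\eta_i=z_i=0$ by (2), so no such eigenvector exists.

(b) Two diodes in $[-1,1]$ have the same voltage, because $g$ is injective there. Perturbing them oppositely leaves $I$ unchanged, so the roots of (7) are eigenvalues. One root is nonnegative since $P(0)\le0$. A stable fixed point not covered by (a) thus has exactly one diode in $[-1,1]$. If that diode is at $\pm1$, all others are at $\mp2$.

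Otherwise it is at $u_m\in(-1,1)$, and $\prod G_i<0$. The coupling has rank one, and each element has static response $1/G_i$. By the matrix determinant lemma, the monic characteristic polynomial takes at $s=0$ the value

$$(\delta\theta)^N\Big(\prod_iG_i\Big)\Big(1+\frac1d\sum_i\frac1{G_i}\Big).$$

Stability therefore requires $d+\sum1/G_i<0$.

The three roots of the cubic $g-I$ obey $1/G_-+1/G_m+1/G_+=0$. With $q_\pm$ diodes at $u_\pm$, the condition becomes

$$d+\frac{q_--1}{G_-}+\frac{q_+-1}{G_+}<0 .$$

This forces $q_-=0$ or $q_+=0$.

Take $q_-=0$. The left side equals $da/dI=d-1/G_-+(N-2)/G_+$, which decreases strictly with $I$. It is therefore negative on an interval ending at $I=2/3$. On that interval, including this endpoint, $a(I)$ is injective. Each choice of the exceptional diode thus gives at most one stable point, and there $a>N-2-2d/3$. The case $q_+=0$ is symmetric. ∎

### A.2. Existence of the $p$-phase states

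We treat together the cases $p=3$, $r>0$ and $p=5$, $r=0$. Put $\tau=\Omega t$. We seek oscillating clusters $u(\tau+2\pi l/p)$ of weight $f/p$ each, and clusters $h^\pm(\tau)$ of period $2\pi/p$ and weight $n_\pm$. Empty clusters are omitted.

From now on, numerical subscripts on functions denote Fourier coefficients. We work in the Banach algebra with norm $\sum e^{|j|}|x_j|$, and a star denotes complex conjugation.

Averages contain only harmonics divisible by $p$. For zero mean current, (6) gives

$$J_j=\chi(ij\Omega)\big[fg(u)_j+n_+g(h^+)_j+n_-g(h^-)_j\big] \tag{A.2}$$

for $j\in p\mathbb Z\setminus\{0\}$, and $J_j=0$ otherwise. For each $x\in\{u,h^+,h^-\}$ it gives

$$g(x)_0=0,\qquad x_j=-\frac{\delta}{Y(ij\Omega)}\big[g(x)_j-J_j\big]\quad(|j|\ge2). \tag{A.3}$$

Fix the phase by taking $u_{\pm1}=A$ real. Define $\Omega$ near 1 by $Y(i\Omega)=i\delta\nu$, with $\nu$ a new real unknown. The remaining equation is

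$$i\nu A+g(u)_1=0. \tag{A.4}$$

The multipliers in (A.2) and (A.3) are bounded and analytic in $\Omega$, uniformly in $j$. At $\delta=0$ a solution is $u=2\cos\tau$, $h^\pm=\pm\sqrt3$, $\nu=0$.

The derivative of the system there is block triangular, with the identity on the harmonics $|j|\ge2$. For $u=m+2A\cos\tau$ we have

$$g(u)_0=m^3/3-m+2mA^2,\qquad g(u)_1=A(m^2+A^2-1).$$

So the block for $(m,A,\nu,h_0^+,h_0^-)$ is $\operatorname{diag}(1,2,1,2,2)$. The implicit function theorem gives a locally unique solution, analytic in $\delta$, $\theta$ and the weights. Since $\nu=O(\delta)$, we have $\Omega=1+O(\delta^2)$.

By (5), $D(D^2+1)E=0$. As $E$ has period $2\pi/(p\Omega)$, it is constant. We have thus obtained a periodic orbit of (2), (3) at the bias

$$b=\hat b:=fu_0+n_+h_0^++n_-h_0^-=\sqrt3\,(n_+-n_-)+O(\delta). \tag{A.5}$$

If $n_+=n_-$, uniqueness and the symmetry $(u,h^\pm)(\tau)\mapsto-(u,h^\mp)(\tau+\pi)$ give $\hat b=0$.

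Write $G=g'(u)$. Two further properties will be needed.

*Degree bound.* The coefficient of $\delta^n$ in $u$ and $h^\pm$ is a trigonometric polynomial of degree at most $2n+1$. The corresponding bounds for $G$ and $J$ are $2n+2$ and $2n+3$. This follows by induction from (A.3), because $g$ is cubic and appears with a factor $\delta$.

*Parity for $p=5$.* The even harmonics of $J$ have $|j|\ge10$, so they are $O(\delta^4)$. Regard $\delta J$ as a parameter in the equations for $(u,\nu)$. Their locally unique solution depends smoothly on it and commutes with $x(\tau)\mapsto-x(\tau+\pi)$. Hence the even harmonics of $u$ and the odd harmonics of $G$ are $O(\delta^5)$.

### A.3. Exponents of order $\delta$

As usual for cluster states [10], the variational equation splits into two parts. *Longitudinal* perturbations are constant on each cluster. *Transverse* perturbations sum to zero within one cluster. The latter leave $I$ unchanged and obey the linearized equation of one element.

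In both cases the Floquet exponents are the eigenvalues, modulo $i\Omega$, of

$$B-\Omega\partial_\tau-\delta\Gamma(\tau)$$

on $2\pi$-periodic functions. Here $B$ is independent of $\delta$, and $\Gamma$ multiplies the $u$-component $w^\alpha$ of cluster $\alpha$ by the conductance $G^\alpha$ of that cluster.

Use the inner product given by the energy in (A.1), weighted by the cluster fractions $n_\alpha$. The structure of $B$ is then as follows.

- On transverse vectors, and on longitudinal vectors with zero average, $B$ is skew-adjoint with eigenvalues $0,\pm i$.
- On the orthogonal, uniform vectors its eigenvalues are the roots of $\Delta$. For $r>0$ these lie in the open left half-plane, by the Routh–Hurwitz criterion. For $r=0$ they are $\pm i\sqrt\mu$, and $B$ is again skew-adjoint.

We apply first-order perturbation theory for a semisimple eigenvalue [13, Secs. II.2.3 and VII.1.3]. Since $\Omega=1+O(\delta^2)$, each imaginary eigenvalue $\lambda_0$ splits into eigenvalues $\lambda_0-\delta c+o(\delta)$. Here $c$ runs over the eigenvalues, on the unperturbed eigenspace, of the Hermitian form

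$$Q=\sum_\alpha n_\alpha\,\frac1{2\pi}\int_0^{2\pi}G^\alpha|w^\alpha|^2\,d\tau .$$

At $\delta=0$, $G^\alpha=2$ on the resting clusters. On the oscillating ones $G^\alpha=1+2\cos(2\tau+2\phi_l)$, with $\phi_l=2\pi l/p$.

For $\lambda_0=\pm i\sqrt\mu$ the eigenfunctions are uniform. The average of $G^\alpha$ is the constant $2-f$, so $Q$ is positive definite.

For $\lambda_0=0$ the eigenfunctions have $w^\alpha=w_0^\alpha+w_1^\alpha e^{i\tau}+w_{-1}^\alpha e^{-i\tau}$. In the longitudinal case each of the three coefficients has zero average. A resting cluster contributes a positive definite term to $Q$. An oscillating cluster contributes its weight times

$$|w_0^l|^2+\big|w_1^le^{-i\phi_l}+w_{-1}^le^{i\phi_l}\big|^2 .$$

Thus $Q\ge0$, and its kernel consists of the phase shifts $w_{\pm1}^l=\pm c_le^{\pm i\phi_l}$. In the longitudinal case they must satisfy the two conditions $\sum_lc_le^{\pm i\phi_l}=0$.

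Consequently all exponents have negative real part for small $\delta$, except possibly the following ones, which are $o(\delta)$:

- one transverse exponent, common to all oscillating clusters;
- $p-2$ longitudinal exponents, one of which is the trivial exponent.

### A.4. Splitting of a cluster

A transverse solution $e^{\lambda t}w(\tau)$ satisfies

$$L(\lambda)w=0,\qquad L(\lambda)=Y(\lambda+\Omega\partial_\tau)+\delta G .$$

Put $\lambda=\delta\Lambda$ and eliminate the harmonics $|j|\ge2$ by a Neumann series. After division by $\delta$, the three remaining equations are analytic in $(\Lambda,\delta)$. At $\delta=0$ they are

$$(1+\Lambda/\theta)w_0=0,\qquad (1+2\Lambda/\mu)w_{\pm1}+w_{\mp1}=0. \tag{A.6}$$

Their determinant has a simple zero at $\Lambda=0$. Its continuation gives the exceptional exponent $\lambda_\perp=O(\delta^2)$, which is real by uniqueness. It also gives an analytic null vector $\varphi$ of the adjoint:

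$$Y(\lambda_\perp-ij\Omega)\varphi_j+\delta(G\varphi)_j=0. \tag{A.7}$$

We normalize by $\varphi_{-j}=-\varphi_j^*$ and $\operatorname{Re}\varphi_1=1$. By the same induction as before, $\varphi$ obeys the degree bound $2n+1$.

Let $v_j=ju_j$. Differentiating (6) gives $(L(0)v)_j=\delta jJ_j$. On the other hand $\sum_j\varphi_j^*(L(\lambda_\perp)v)_j=0$. Subtracting, and using $Y'(\pm i)=2/\mu$, we obtain

$$\Big(\frac4\mu+O(\delta)\Big)\lambda_\perp=-2\delta\sum_{j>0}j\operatorname{Re}(\varphi_j^*J_j). \tag{A.8}$$

Set $\sigma=i\delta$, so that $-\delta/Y(ij\Omega)=\sigma\kappa_j(1+O(\delta^2))$ for $j\ge2$.

**Three phases.** At leading order $J_3=f\chi(3i)/3$ and $\varphi_3=-\sigma\kappa_3$, where

$$\kappa_3=\frac{9-\theta}{24},\qquad \chi(3i)=\frac{\theta\mu}{(9-\theta)(8+\theta+24ir)} .$$

The harmonics $j\ge6$ are negligible by the degree bound, and (A.8) gives (8).

**Five phases.** Now $\chi(3i)=\chi_3$ and $\chi(5i)=\chi_5$ are real. The leading term of $\varphi_5^*J_5$ turns out to be imaginary, so we need each factor to one further order.

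By parity and the degree bound, (A.4) reads

$$i\nu A+A^3-A+A^2u_3=O(\delta^2),$$

with $u_3=\sigma\kappa_3/3+O(\delta^2)$. Hence $A=1+O(\delta^2)$ and $i\nu=-\sigma\kappa_3/3+O(\delta^2)$. Expanding the cubic gives

$$g(u)_3=\tfrac13+u_3+O(\delta^2),\qquad g(u)_5=u_3+u_3^2+u_5+O(\delta^3),$$

and (A.3) gives $g(h^\pm)_5=-2\sigma\kappa_5J_5+O(\delta^3)$. From (A.2) and (A.3), with errors $O(\delta^3)$,

$$u_3=\tfrac13\sigma\kappa_3(1+\sigma\kappa_3),\qquad u_5=\tfrac13\sigma^2\kappa_3\kappa_5(1-f\chi_5),$$

$$J_5=\tfrac13f\chi_5\sigma\kappa_3\Big[1+\sigma\Big(\tfrac43\kappa_3+\big(1-(2-f)\chi_5\big)\kappa_5\Big)\Big]. \tag{A.9}$$

The harmonics of the conductance are

$$G_0=1+O(\delta^2),\qquad G_2=1+2u_3+O(\delta^2),$$

$$G_4=2u_3+2u_5+O(\delta^3),\qquad G_6=u_3^2+2u_5+O(\delta^3).$$

We turn to $\varphi$. Its even harmonics solve an invertible system driven by the odd harmonics of $G$, so they are $O(\delta^5)$. Also $J_5=O(\delta)$ and $\varphi_5=O(\delta^2)$, so (A.8) already gives $\lambda_\perp=O(\delta^4)$. Neither affects (A.7) at the orders below.

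Write $\varphi_{\pm1}=\pm1+\sigma\beta$. Since $\varphi_3=-\sigma\kappa_3+O(\delta^2)$, the equation for $j=1$ is, up to $O(\delta^2)$,

$$0=(1-i\nu)\varphi_1+G_2\varphi_{-1}+\varphi_3=\sigma\big(2\beta-\tfrac43\kappa_3\big).$$

Thus $\beta=2\kappa_3/3+O(\delta)$. Next, $(G\varphi)_3=1+\sigma\beta+\varphi_3+O(\delta^2)$, which gives

$$\varphi_3=-\sigma\kappa_3\big(1-\tfrac13\sigma\kappa_3\big)+O(\delta^3). \tag{A.10}$$

Up to $O(\delta^3)$, $(G\varphi)_5$ is the sum of $\varphi_5$ and the three terms

$$\begin{aligned}
G_4\varphi_1&=\tfrac23\sigma\kappa_3+\tfrac{10}9\sigma^2\kappa_3^2+2u_5,\\
G_6\varphi_{-1}&=-\tfrac19\sigma^2\kappa_3^2-2u_5,\\
G_2\varphi_3&=-\sigma\kappa_3-\tfrac13\sigma^2\kappa_3^2 .
\end{aligned}$$

Solving $\varphi_5=-\sigma\kappa_5(G\varphi)_5+O(\delta^4)$ yields

$$\varphi_5=\tfrac13\sigma^2\kappa_3\kappa_5\big[1-\sigma(2\kappa_3+\kappa_5)\big]+O(\delta^4).$$

Together with (A.9) and $\sigma^*=-\sigma$, this gives

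$$\varphi_5^*J_5=\tfrac19f\chi_5\kappa_3^2\kappa_5\Big[\sigma^3+\sigma^4\Big(\tfrac{10}3\kappa_3+\big(2-(2-f)\chi_5\big)\kappa_5\Big)\Big]+O(\delta^5).$$

Here $\sigma^3$ is imaginary and $\sigma^4=\delta^4$. The terms $j\ge10$ in (A.8) are negligible by the degree bound, and (10) follows.

### A.5. Distortion of the five phases

For $p=5$ two longitudinal exponents remain. Perturb cluster $l$ by

$$e^{\lambda t}e^{-6\pi il/5}\,w(\tau+2\pi l/5),$$

and the resting clusters by $e^{\lambda t}k^\pm(\tau)$, where $k^\pm$ contain only harmonics $j\equiv3\pmod5$. All averages then contain only these harmonics. The linearization of (6) is

$$L(\lambda)w=\delta S,\qquad \big[Y(\lambda+\Omega\partial_\tau)+\delta g'(h^\pm)\big]k^\pm=\delta S. \tag{A.11}$$

Here $S_j=0$ unless $j\equiv3\pmod5$, in which case

$$S_j=\chi(\lambda+ij\Omega)\Big[f(Gw)_j+\sum_\pm n_\pm\big(g'(h^\pm)k^\pm\big)_j\Big].$$

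This class of harmonics excludes $0$ and $\pm1$. By (5), a solution with small $\lambda$ therefore leaves $E$ unchanged, as (3) requires.

Eliminating $k^\pm$ and the harmonics $|j|\ge2$ of $w$ leads again to (A.6) at $\delta=0$. Hence there is an analytic solution with $\lambda=O(\delta^2)$ and $w_{\pm1}=\pm1+\sigma\xi$. It obeys the degree bound. By parity, its even harmonics do not influence the odd ones at the orders needed.

At leading order $S_3=f\chi_3$ and $S_{-3}=0$. So, up to $O(\delta^2)$,

$$w_3=\sigma\kappa_3(1-f\chi_3),\qquad w_{-3}=\sigma\kappa_3,\qquad k_3^\pm=-\sigma\kappa_3f\chi_3 .$$

The equations for $j=\pm1$, divided by $\delta$, become

$$\pm\frac{2\lambda}{\mu\delta}+2\sigma\xi-\sigma\kappa_3+w_{\pm3}=O(\delta^2).$$

Their sum gives $\xi=f\chi_3\kappa_3/4+O(\delta)$. Since $(Gw)_3=1+\sigma\xi+w_3+O(\delta^2)$, we get

$$S_3=f\chi_3\Big[1+\sigma\kappa_3\Big(1-\big(2-\tfrac54f\big)\chi_3\Big)\Big]+O(\delta^2). \tag{A.12}$$

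Now pair the first equation of (A.11) with $\varphi$ and use (A.7):

$$\sum_j\varphi_j^*\big[Y(\lambda+ij\Omega)-Y(\lambda_\perp+ij\Omega)\big]w_j=\delta\sum_j\varphi_j^*S_j .$$

On the left, the difference quotients of $Y$ are uniformly bounded, and for $j=\pm1$ they equal $2/\mu+O(\delta^2)$. Moreover

$$\varphi_1^*w_1+\varphi_{-1}^*w_{-1}=(1-\sigma\beta)(1+\sigma\xi)+(1+\sigma\beta)(1-\sigma\xi)=2+O(\delta^2),$$

and the other products $\varphi_j^*w_j$ sum absolutely to $O(\delta^2)$. On the right, every index other than $j=3$ is either $j=-2$ or has $|j|\ge7$. These terms contribute $O(\delta^4)$. Therefore

$$\Big(\frac4\mu+O(\delta^2)\Big)(\lambda-\lambda_\perp)=\delta\,\varphi_3^*S_3+O(\delta^4).$$

Inserting (A.10) and (A.12) gives (11).

The exponents $0$, $\lambda$ and $\lambda^*$ are distinct and $o(\delta)$, so they are the three exceptional longitudinal exponents of A.3. Thus the five-phase state at $r=0$ is stable both longitudinally and transversely. All the reductions are analytic in $\theta$ and the weights. One value of $\delta_0$ therefore serves for any compact set of $\theta\in(0,1)$ and of positive weights.

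### A.6. Finite arrays and counting

Label each diode by its cluster. A $p$-phase orbit determines which diodes are low, which are high, the oscillating clusters and their cyclic order. So at most $p$ labellings give the same orbit.

*Proof of Theorem 1.* By A.2, A.3 and (8), each labelling with cluster sizes $N_+,N_-,k,k,k$ gives a stable orbit at $a=N\hat b$. Stable orbits persist under small changes of $a$. Dividing the number of labellings by 3 gives the claim. ∎

*Proof of Theorem 3.* Let $(n_+,n_-,f)$ run along the segment from $(\frac17,\frac17,\frac57)$ to $(0.59,\,0.01,\,0.40)$. The entropy of the seven weights is

$$H=-n_+\ln n_+-n_-\ln n_--f\ln(f/5).$$

It is concave, equals $\ln7$ at the first endpoint and exceeds $1.367$ at the second. Hence $H>1.367>\ln3.9$ on the whole segment.

Choose $\delta_0$ so that A.2–A.5 apply along the segment and $\hat b>1$ at the second endpoint. This is possible by (A.5), since $0.58\sqrt3>1$. Fix $\delta<\delta_0$. As $\hat b$ is continuous and vanishes at the first endpoint, it takes every value in $[0,1]$.

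Now consider the seven-cluster system with arbitrary weights, bias $b$ and $r\ge0$. Use $\bar z$ and the differences of the $z^\alpha$ as variables. Then $r$ appears only in

$$rD\bar z=b-\bar z-r\frac\theta\mu\bar\eta .$$

This is a singularly perturbed system with the normally attracting critical manifold $\bar z=b$. By Fenichel's theorem [14], compact parts of this manifold persist as attracting locally invariant manifolds for small $r$. The flow on them is a smooth perturbation of the flow at $r=0$, and depends smoothly on the parameters.

Each of our stable orbits therefore persists when $r$, $b$ and all seven weights are changed slightly. Its transverse exponents vary continuously and keep negative real parts. By compactness of the segment there is $b_0>0$ such that changes of size at most $b_0$ are allowed at every point, with a uniform bound on the exponents.

The exponents of the $N$-diode orbit are those of the seven-cluster system together with copies of the transverse ones. They depend on $N$ only through the weights and $r=\gamma\omega/N$, and $r\le b_0$ for large $N$.

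(a) Given $b\in[0,1]$, choose a point of the segment with $\hat b=b$, and round its weights to multiples of $1/N$. For large $N$, every labelling with these cluster sizes gives a stable orbit. By Stirling's formula there are $e^{NH-O(\ln N)}$ such labellings, uniformly in $b$. This exceeds $5\cdot3.9^N$ for large $N$. Negative $b$ follows by reversing the signs of $a$ and of all variables.

(b) Let $|b|\le b_0$. Every labelling whose seven frequencies are within $b_0$ of $1/7$ gives a stable orbit. By Hoeffding's inequality, the fraction of the $7^N$ labellings that fail this condition is at most $14e^{-2b_0^2N}$. Dividing by 5 completes the proof. ∎
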